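\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tod}{\xrightarrow{(d)}}

\begin{document}

\title[Modulus of continuity of Brownian Riesz potentials]{On the $L^2$ modulus of continuity of Brownian Riesz potentials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60F17, 60H05, 60J55}
\keywords{Brownian motion, local time, Riesz potential, time reversal}

\begin{abstract}
Deya, Nualart and Tindel showed that the $L^2$ modulus of continuity of a Brownian Riesz potential, centered and rescaled, converges to an independent Brownian motion time-changed by self-intersection local time. We give a short proof of this functional limit theorem. It uses It\^o's formula twice, a classical martingale limit theorem, and the fact that distinct translates of a concentrated kernel hardly overlap. The critical exponent is covered as well. A separate section reproves their central limit theorems on Wiener chaoses without contraction estimates.
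\end{abstract}

\maketitle

\section{Introduction}

Let $B=\{B_t;\,t\in[0,1]\}$ be a real Brownian motion with jointly continuous local time $L_t(x)$. Its self-intersection local time, formally $\int_0^tdr\int_0^r\delta_0(B_r-B_u)\,du$, is
\[
\alpha_t=\int_0^tL_r(B_r)\,dr .
\]
Using the method of moments, Chen, Li, Marcus and Rosen \cite{CLMR} found that
\begin{equation}\label{eq:H}
H^h_t=\int_\R[L_t(x+h)-L_t(x)]^2\,dx
\end{equation}
has mixed Gaussian fluctuations of order $h^{3/2}$. Hu and Nualart \cite{HN} and Rosen \cite{Ro} gave proofs by stochastic calculus. Other functions of the increments were later treated, at a fixed time, through the semimartingale property of $x\mapsto L_t(x)$ \cite{Ca,CLP}. We return here to two problems solved by Deya, Nualart and Tindel \cite{DNT}. Throughout, $W$ is a real Brownian motion independent of $B$, and $\tod$ denotes convergence in law, as $h\to0$, in the space of continuous paths on $[0,1]$.

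\medskip
(1) The first problem, which is our main subject, concerns the Hamiltonian
\begin{equation}\label{eq:Hgamma}
H^{h,\gamma}_t=\int_\R\Big[\int_0^t\big(|B_v+x+h|^{-\gamma}-|B_v+x|^{-\gamma}\big)\,dv\Big]^2dx .
\end{equation}

\begin{theorem}\label{thm:main}
For every $\gamma\in(3/4,1)$ there is a constant $c_\gamma>0$ such that
\[
\Big(B,\ \frac{H^{h,\gamma}-\E[H^{h,\gamma}]}{c_\gamma h^{7/2-2\gamma}}\Big)\tod(B,W_\alpha).
\]
The same holds for $\gamma=3/4$, with $h^{7/2-2\gamma}$ replaced by $h^2[\ln(1/h)]^{1/2}$.
\end{theorem}

The first assertion contains Theorem 1.1 of \cite{DNT}. The case $\gamma=3/4$ is not treated there, and we have not seen it elsewhere. Both follow from the next statement, a double-integral analogue of the Papanicolaou--Stroock--Varadhan theorem \cite[Chapter XIII]{RY}.

\begin{theorem}\label{thm:general}
For $h\in(0,1)$, let $g_h\in C^1(\R)$ have an absolutely continuous derivative, with $g_h''\in L^1(\R)$. Suppose that for some $\sigma>0$ and every $\eps>0$,
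\begin{equation}\label{eq:hyp}
\lim_{h\to0}\int_{-\eps}^{\eps}g_h(x)^2\,dx=\sigma^2,
\qquad
\lim_{h\to0}\,\sup_{|x|\ge\eps}|g_h(x)|=0 .
\end{equation}
Then $A^h_t=\int_0^tdv\int_0^vg_h''(B_v-B_u)\,du$ satisfies
\[
(B,\ A^h-\E[A^h])\tod(B,\ 4\sigma W_\alpha).
\]
\end{theorem}

The proof is simpler than the earlier ones in two respects.

\begin{itemize}
\item In \cite{DNT}, the Clark--Ocone formula produces an integrand that depends on the terminal time. Removing this dependence takes moment estimates of high order in Fourier variables and a tightness argument. Here the error term is bounded pathwise, uniformly in time, in one line.

\item The main task in all the martingale proofs is to identify the brackets. In \cite{DNT} this relies on the positivity, the heat kernel averages and the tails of an explicit kernel, and on a H\"older estimate for $L$. For \eqref{eq:H}, it relies in \cite{HN} on estimates of multiple heat kernel integrals, and in \cite{Ro} on the differentiability of renormalized double and triple intersection local times. Here both brackets are controlled by a single overlap integral, which tends to zero by dominated convergence (Lemma \ref{lem:overlap}).
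\end{itemize}

(2) The second problem concerns the projection $X^{n,h}_t$ of $H^h_t$ on the $n$th Wiener chaos, when $B$ takes values in $\R^d$ with $d\in\{1,2\}$. For $d=2$ it is defined by regularization; see Section \ref{sec:kernels}. The next statement gathers Theorems 1.2 and 1.3 of \cite{DNT}.

\begin{theorem}\label{thm:chaos}
Set $\rho_h=h^2[\ln(1/|h|)]^{1/2}$ if $d=1$, and $\rho_h=|h|$ if $d=2$. Then:
\begin{itemize}
\item[(i)] $X^{n,h}=0$ when $n$ is odd.
\item[(ii)] For $m\ge1$ we have $(B,\rho_h^{-1}X^{2m,h})\tod(B,\sigma_mW)$. Here
$\sigma_m^2=\frac{256}{\pi}\frac{(2m-2)!}{2^{2m}[(m-1)!]^2}$ if $d=1$, and $\sigma_m^2$ is given by \eqref{eq:sigma2} if $d=2$.
\item[(iii)] $\sum_{m\ge1}\sigma_m^2=\infty$.
\end{itemize}
\end{theorem}

Three ingredients of our method come from earlier work. (a) The It\^o expansion of $\int_0^tg(B_t-B_u)\,du$ is the one used for \eqref{eq:H} by Rosen \cite{Ro}, who follows Yor and Weinryb--Yor \cite{WY}. (b) Reversing time in the integrand, and splitting its square into a bracket and a martingale, is an idea of \cite{HN} that also appears in \cite{DNT}. (c) All three papers conclude with a martingale limit theorem, as we do. What we add is that the soft condition \eqref{eq:hyp}, through Lemma \ref{lem:overlap}, replaces every estimate on the particular kernel. No result of these papers is assumed.

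Section \ref{sec:riesz} contains the whole proof of Theorems \ref{thm:main} and \ref{thm:general}. Section \ref{sec:chaos} proves Theorem \ref{thm:chaos} and is not needed for them.

\section{Fluctuations of the Riesz Hamiltonian}\label{sec:riesz}

We first deduce Theorem \ref{thm:main} from Theorem \ref{thm:general}. We then write $A^h$ as a martingale plus a small term, and compute the limiting brackets.

\subsection{Reduction to concentrated kernels}

\begin{notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $c$ for positive constants that depend neither on $h$ nor on the time variables. We set $K=1+\sup_xL_1(x)$ and recall that $\|K\|_2<\infty$ \cite{BY}.
\end{notation}

By the occupation formula, every Borel function $f\ge0$ satisfies
\begin{equation}\label{eq:occ}
\sup_{x\in\R}\int_0^1f(x-B_u)\,du\le K\Big(\int_{-1}^1f(y)\,dy+\sup_{|y|\ge1}f(y)\Big).
\end{equation}

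\begin{proof}[Proof that Theorem \ref{thm:general} implies Theorem \ref{thm:main}]
Set $\beta=2\gamma-1\in[1/2,1)$ and
\[
G(x)=\frac{|x+1|^{2-\beta}+|x-1|^{2-\beta}-2|x|^{2-\beta}}{(2-\beta)(1-\beta)} .
\]
Then $G$ is $C^1$, its derivative is absolutely continuous, and
\[
G''(x)=|x+1|^{-\beta}+|x-1|^{-\beta}-2|x|^{-\beta}.
\]
Taylor's formula gives $G(x)\sim|x|^{-\beta}$ and $G''(x)=O(|x|^{-\beta-2})$ at infinity. Hence $G''\in L^1(\R)$, and $|G(x)|\le c|x|^{-\beta}$ for all $x\ne0$.

By scaling, $\int_\R|x+a|^{-\gamma}|x+b|^{-\gamma}dx=\kappa|a-b|^{-\beta}$ for some $\kappa\in(0,\infty)$. Expand the square in \eqref{eq:Hgamma} and integrate in $x$ first. Each of the four resulting terms is finite by \eqref{eq:occ}, and we get
\[
H^{h,\gamma}_t=-2\kappa h^{-\beta}\int_0^tdv\int_0^vG''\Big(\frac{B_v-B_u}{h}\Big)du .
\]
Let $\ell_h=1$ if $\gamma>3/4$, and $\ell_h=[\ln(1/h)]^{1/2}$ if $\gamma=3/4$. The choice $g_h(x)=\ell_h^{-1}h^{-1/2}G(x/h)$ gives $H^{h,\gamma}=-2\kappa\,\ell_h\,h^{7/2-2\gamma}A^h$. Moreover,
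\[
\int_{-\eps}^{\eps}g_h^2=\ell_h^{-2}\int_{-\eps/h}^{\eps/h}G^2,
\qquad
|g_h(x)|\le c\,\ell_h^{-1}h^{\beta-1/2}|x|^{-\beta}.
\]
So \eqref{eq:hyp} holds, with $\sigma^2=\int_\R G^2<\infty$ if $\gamma>3/4$ and $\sigma^2=2$ if $\gamma=3/4$. Since $W$ is symmetric, Theorem \ref{thm:main} follows with $c_\gamma=8\kappa\sigma$.
\end{proof}

\subsection{Overlap and negligible terms}

From now on $g_h$ is as in Theorem \ref{thm:general} and $h$ is small. Set
\[
\eta_h=\int_{-1}^1|g_h|+\sup_{|x|\ge1}|g_h(x)|,
\qquad
\Theta_h(r,s)=\int_0^1|g_h(B_r-B_u)\,g_h(B_s-B_u)|\,du .
\]

\begin{lemma}\label{lem:overlap}
We have $\Theta_h(r,s)\le cK$ for all $r,s\in[0,1]$. Furthermore, as $h\to0$,
\[
\eta_h\to0\qquad\text{and}\qquad\int_{[0,1]^2}\|\Theta_h(r,s)\|_2\,dr\,ds\to0 .
\]
\end{lemma}

\begin{proof}
The bound follows from the Cauchy--Schwarz inequality and \eqref{eq:occ} with $f=g_h^2$. Cauchy--Schwarz on $[-\eps,\eps]$ and \eqref{eq:hyp} give $\limsup_{h\to0}\eta_h\le\sigma\sqrt{2\eps}$ for every $\eps>0$, so $\eta_h\to0$.

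If $r\ne s$, then $\eps=|B_r-B_s|/2$ is almost surely positive. For each $u$, at least one of $|B_r-B_u|$ and $|B_s-B_u|$ is at least $\eps$. Therefore \eqref{eq:occ} yields
\[
\Theta_h(r,s)\le2\eta_hK\sup_{|x|\ge\eps}|g_h(x)|\longrightarrow0 .
\]
Dominated convergence completes the proof.
\end{proof}

We shall use It\^o's formula in the following form \cite[Section VI.1]{RY}. If $X$ is a Brownian motion, $f\in C^1(\R)$ has a locally absolutely continuous derivative, and $a\le b$, then
\begin{equation}\label{eq:ito}
f(X_b-X_a)=f(0)+\int_a^bf'(X_y-X_a)\,dX_y+\frac12\int_a^bf''(X_y-X_a)\,dy .
\end{equation}

\begin{lemma}\label{lem:decomp}
Set $Q^h_r=\int_0^rg_h'(B_r-B_u)\,du$ and $R^h_t=\int_0^tg_h(B_t-B_u)\,du$. Almost surely, for all $t\in[0,1]$,
\begin{equation}\label{eq:decomp}
A^h_t+2t\,g_h(0)=-2\int_0^tQ^h_r\,dB_r+2R^h_t
\qquad\text{and}\qquad|R^h_t|\le\eta_hK .
\end{equation}
\end{lemma}

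\begin{proof}
Apply \eqref{eq:ito} to $f=g_h$ and $X=B$ on $[u,t]$, and integrate over $u\in[0,t]$. The stochastic Fubini theorem applies because $g_h'$ is bounded. This gives the identity for each $t$, and both sides are continuous in $t$. The bound on $R^h$ is \eqref{eq:occ} with $f=|g_h|$.
\end{proof}

\subsection{Limit of the martingale term}

We quote a classical criterion; see \cite{Rz} for $d=1$ and \cite[Theorem IX.7.3]{JS} in general.

\begin{proposition}\label{prop:criterion}
Let $B$ be a Brownian motion in $\R^d$, and let $Q^h$ be $\R^d$-valued processes, progressively measurable for its filtration, with $\E\int_0^1|Q^h_r|^2dr<\infty$. Suppose that there is a continuous process $V$ such that, for each $t\in[0,1]$,
\[
\int_0^tQ^h_r\,dr\to0\quad\text{and}\quad\int_0^t|Q^h_r|^2\,dr\to V_t\qquad\text{in probability.}
\]
Then $(B,\int_0^\cdot Q^h_r\cdot dB_r)\tod(B,W_V)$.
\end{proposition}

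Some formulations ask for the first convergence to be uniform in $t$. This is automatic, because $|\int_s^tQ^h_r\,dr|^2\le(t-s)\int_0^1|Q^h_r|^2dr$.

\begin{proposition}\label{prop:brackets}
For each $t\in[0,1]$, the process $Q^h$ of Lemma \ref{lem:decomp} satisfies
\[
\int_0^tQ^h_r\,dr\to0\quad\text{and}\quad\int_0^t(Q^h_r)^2\,dr\to4\sigma^2\alpha_t\qquad\text{in probability.}
\]
\end{proposition}

\begin{proof}
\emph{Step 1. Time reversal.} Consider the Brownian motion $\widehat B_z=B_1-B_{1-z}$. For $r\in[0,1]$, set
\[
Y^r_z=\int_0^z\mathbf 1_{\{y>1-r\}}\,g_h(\widehat B_y-\widehat B_{1-r})\,d\widehat B_y,\qquad z\in[0,1].
\]
All the $Y^r$ are martingales in the same filtration, that of $\widehat B$. Since $\widehat B_{1-u}-\widehat B_{1-r}=B_r-B_u$, we have
\begin{equation}\label{eq:Ybr}
\langle Y^r\rangle_1=\int_0^rg_h(B_r-B_u)^2\,du\le cK,
\qquad
\int_0^1|d\langle Y^r,Y^s\rangle|\le\Theta_h(r,s).
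\end{equation}
Let $\Gamma_h(x)=\int_0^xg_h$. Formula \eqref{eq:ito} for $f=\Gamma_h$ and $X=\widehat B$ on $[1-r,1]$ reads
\[
Q^h_r=2\Gamma_h(B_r)-2Y^r_1 .
\]
In particular, it provides a jointly measurable version of $r\mapsto Y^r_1$. As $|\Gamma_h(x)|\le\eta_h(1+|x|)$, the term $\Gamma_h(B_r)$ tends to zero uniformly in $r$. By Cauchy--Schwarz, it is thus enough to prove that
\begin{equation}\label{eq:goal}
\int_0^tY^r_1\,dr\to0\quad\text{and}\quad\int_0^t(Y^r_1)^2\,dr\to\sigma^2\alpha_t\qquad\text{in probability.}
\end{equation}

\emph{Step 2. Decorrelation.} Let $N^r=(Y^r)^2-\langle Y^r\rangle=2\int_0^\cdot Y^r\,dY^r$ and $S_r=\sup_z|Y^r_z|$. The Burkholder--Davis--Gundy inequality and \eqref{eq:Ybr} give $\|S_r\|_4\le c$. Using \eqref{eq:Ybr} again,
\begin{align*}
|\E[Y^r_1Y^s_1]|&=|\E[\langle Y^r,Y^s\rangle_1]|\le\|\Theta_h(r,s)\|_2,\\
|\E[N^r_1N^s_1]|&=4\Big|\E\int_0^1Y^rY^s\,d\langle Y^r,Y^s\rangle\Big|
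\le4\,\E[S_rS_s\Theta_h(r,s)]\le c\,\|\Theta_h(r,s)\|_2 .
\end{align*}
Integrate over $(r,s)\in[0,t]^2$. By Lemma \ref{lem:overlap}, both $\int_0^tY^r_1\,dr$ and $\int_0^tN^r_1\,dr$ tend to zero in $L^2(\Omega)$.

\emph{Step 3. The bracket.} By \eqref{eq:hyp}, the measures $g_h(x)^2dx$ converge vaguely to $\sigma^2\delta_0$. Since $L_r$ is continuous with compact support,
\[
\langle Y^r\rangle_1=\int_\R g_h(x)^2L_r(B_r-x)\,dx\longrightarrow\sigma^2L_r(B_r).
\]
The left side is at most $cK$, so $\int_0^t\langle Y^r\rangle_1\,dr\to\sigma^2\alpha_t$ almost surely. Together with Step 2, this proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Since $Q^h$ is bounded, \eqref{eq:decomp} gives
\[
A^h_t-\E[A^h_t]=-2\int_0^tQ^h_r\,dB_r+2\big(R^h_t-\E[R^h_t]\big).
\]
The last term is at most $2\eta_h(K+\E[K])$ in absolute value, so it tends to zero uniformly in $t$. By Proposition \ref{prop:brackets}, the criterion of Proposition \ref{prop:criterion} applies to $-2Q^h$ with $V=16\sigma^2\alpha$. Brownian scaling for $W$ gives the result.
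\end{proof}

\begin{remark}
The argument also covers \eqref{eq:H}. The function $g_h(x)=h^{-3/2}(h-|x|)^+$ satisfies \eqref{eq:hyp} with $\sigma^2=2/3$. It is Lipschitz, which is all the regularity used in Proposition \ref{prop:brackets}. Writing the identity in \eqref{eq:decomp} for mollifications of $g_h$ and passing to the limit, we see that it holds with $A^h=-\frac12h^{-3/2}H^h$. Hence the process $h^{-3/2}(H^h_t-4ht)$ converges in law to $8\sqrt{2/3}\,W_\alpha$. This is the functional form of the theorem of \cite{CLMR}.
\end{remark}

\section{The modulus of local time on a fixed chaos}\label{sec:chaos}

We prove Theorem \ref{thm:chaos} in both dimensions at once, again by Proposition \ref{prop:criterion}. The integrand now forgets its past, so independence takes the place of Lemma \ref{lem:overlap}. We shall use the equivalence of the $L^p$ norms, $2\le p<\infty$, on a fixed chaos \cite[Section 1.4]{Nu}. Constants may depend on the order of the chaos.

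\subsection{Kernels of the projections}\label{sec:kernels}

For $h\in\R^d\setminus\{0\}$ and $\eps>0$, smoothing the occupation measure in \eqref{eq:H} with the heat kernel at time $\eps/2$ gives
\[
\frac{4}{(2\pi)^d}\int_{\R^d}(1-\cos h\cdot\xi)\,e^{-\eps|\xi|^2/2}\int_{0<u<v<t}e^{i\xi\cdot(B_v-B_u)}\,du\,dv\,d\xi .
\]
We define $X^{n,h}_t$ as the $L^2$ limit, as $\eps\to0$, of the $n$th projection of this variable. For $d=1$ the variable is at most $4K$ and converges to $H^h_t$, so $X^{n,h}_t$ is the projection of $H^h_t$. Invariance under $B\mapsto-B$ proves (i).

Fix $n=2m$ and let $\mathcal S_t=\{0<t_1<\dots<t_n<t\}$. For $k:\mathcal S_1\to(\R^d)^{\otimes n}$, write $I(k)$ for the iterated It\^o integral, so that $\E[I(k)^2]=\int_{\mathcal S_1}|k|^2$. The $n$th projection of $e^{i\xi\cdot(B_v-B_u)}$ is
\[
(-1)^me^{-(v-u)|\xi|^2/2}\,I\big(\xi^{\otimes n}\mathbf 1_{\{u<t_1,\ t_n<v\}}\big).
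\]
Integrating over $u\in(0,t_1)$ and $v\in(t_n,t)$, we recover the formula of \cite{DNT}: $X^{n,h}_t=M^h_t+Z^h_t$, where
\begin{gather*}
M^h_t=I\big(\Phi_h(t_n-t_1)\mathbf 1_{\mathcal S_t}\big),\qquad
Z^h_t=I\big([\Phi_h(t)-\Phi_h(t-t_1)-\Phi_h(t_n)]\mathbf 1_{\mathcal S_t}\big),\\
\Phi_h(\tau)=\frac{16(-1)^m}{(2\pi)^d}\int_{\R^d}\xi^{\otimes n}\,\frac{1-\cos h\cdot\xi}{|\xi|^4}\,e^{-\tau|\xi|^2/2}\,d\xi .
\end{gather*}
To justify the limit in $\eps$, take $2<b\le d+2$. From $1-\cos x\le2|x|^{b-d}$ we get
\begin{equation}\label{eq:Phi}
|\Phi_h(\tau)|+\tau|\Phi_h'(\tau)|\le c\,|h|^{b-d}\,\tau^{-(n+b-4)/2},\qquad\tau>0 .
\end{equation}
Smoothing replaces $\Phi_h$ by $\Phi_h(\cdot+\eps)$. With $b=5/2$, all the kernels are thus dominated by a multiple of $(t_n-t_1)^{3/4-n/2}$, which belongs to $L^2(\mathcal S_1)$.

Taking instead $b=3$ if $d=1$, and $b=7/2$ if $d=2$, we find $\theta_h=o(\rho_h)$ such that
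\begin{equation}\label{eq:theta}
|\Phi_h(\tau)|+\tau|\Phi_h'(\tau)|\le\theta_h\,\tau^{1/4-n/2},\qquad0<\tau\le1 .
\end{equation}

\subsection{Concentration of the variance}

The next lemma is the counterpart of \eqref{eq:hyp}.

\begin{lemma}\label{lem:nu}
Let $\nu_h(d\tau)=\rho_h^{-2}|\Phi_h(\tau)|^2\frac{\tau^{n-2}}{(n-2)!}\,d\tau$. As $h\to0$, we have $\nu_h((0,1])\to\sigma_m^2$ and $\nu_h([\eps,1])\to0$ for every $\eps>0$. Moreover, $\sum_m\sigma_m^2=\infty$.
\end{lemma}

\begin{proof}
The second limit follows from \eqref{eq:theta}. With $\mathbf e=h/|h|$, scaling gives
\[
\nu_h((0,1])=\frac{|h|^{6-2d}}{\rho_h^2\,(n-2)!}\int_0^{|h|^{-2}}|\Phi_{\mathbf e}(s)|^2s^{n-2}\,ds .
\]
The integrand does not depend on the unit vector $\mathbf e$, and it is $O(s^{-1/2})$ near zero by \eqref{eq:Phi}.

If $d=1$, then $|\Phi_{\mathbf e}(s)|\sim\frac4\pi\int_\R\xi^{n-2}e^{-s\xi^2/2}d\xi$ as $s\to\infty$, by dominated convergence after rescaling $\xi$. The integrand is therefore equivalent to $\frac{32}{\pi}[(n-3)!!]^2s^{-1}$, with $(-1)!!=1$. This gives the stated $\sigma_m^2$, which is of order $m^{-1/2}$ by Stirling's formula.

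If $d=2$, the integrand is $O(s^{-3/2})$ at infinity by \eqref{eq:Phi}, and the limit is
\begin{equation}\label{eq:sigma2}
\sigma_m^2=\frac1{(2m-2)!}\int_0^\infty|\Phi_{\mathbf e}(s)|^2s^{2m-2}\,ds .
\end{equation}
Set $w(\xi)=|\xi|^{-4}(1-\cos\mathbf e\cdot\xi)$, and note that $\xi^{\otimes n}\cdot\zeta^{\otimes n}=(\xi\cdot\zeta)^n\ge0$. Tonelli's theorem and $\cosh x\ge e^x/2$ give
\begin{align*}
\sum_{m\ge1}\sigma_m^2
&=c\iint(\xi\cdot\zeta)^2w(\xi)w(\zeta)\int_0^\infty\cosh(s\,\xi\cdot\zeta)\,e^{-s(|\xi|^2+|\zeta|^2)/2}\,ds\,d\xi\,d\zeta\\
&\ge c\iint\frac{(\xi\cdot\zeta)^2w(\xi)w(\zeta)}{|\xi-\zeta|^2}\,d\xi\,d\zeta .
\end{align*}
The last integral is infinite, because $|\zeta|^{-2}$ is not integrable near $0$ in $\R^2$.
\end{proof}

\subsection{Convergence of the processes}

\begin{proof}[Proof of Theorem \ref{thm:chaos}]
Only (ii) remains to be proved.

\emph{Step 1. The martingale.} We have $\rho_h^{-1}M^h_t=\int_0^tQ_r\cdot dB_r$, where
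\[
Q_r=\rho_h^{-1}\int_{0<t_1<\dots<t_{n-1}<r}\Phi_h(r-t_1)\,dB_{t_1}\cdots dB_{t_{n-1}} .
\]
By Lemma \ref{lem:nu}, $\E|Q_r|^2=\nu_h((0,r])$ stays bounded and tends to $\sigma_m^2$ for $r>0$. For $r<s$, split $Q_s$ according to whether $t_1>r$ or $t_1\le r$. The first part is centered and independent of $Q_r$. The second has mean square $\nu_h([s-r,s])\to0$, so it also tends to zero in $L^4(\Omega)$. Hence $\E[Q_r\cdot Q_s]$ and $\operatorname{Cov}(|Q_r|^2,|Q_s|^2)$ tend to zero boundedly.

Integrating in $(r,s)$ shows that $\int_0^tQ_r\,dr\to0$ and $\int_0^t|Q_r|^2dr\to\sigma_m^2t$ in $L^2(\Omega)$. Proposition \ref{prop:criterion} gives $(B,\rho_h^{-1}M^h)\tod(B,\sigma_mW)$.

\emph{Step 2. The remainder.} Let $\delta=t-s>0$. By \eqref{eq:theta}, the kernel of $Z^h_t-Z^h_s$ is bounded in norm
\begin{itemize}
\item on $\mathcal S_s$, by $4\theta_h\tau^{1/4-n/2}\min(1,\delta/\tau)$, where $\tau=s-t_1$;
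\item on $\mathcal S_t\setminus\mathcal S_s$, by $\theta_h\big(2t_n^{1/4-n/2}+\tau^{1/4-n/2}\big)$, where $\tau=t-t_1$.
\end{itemize}
Integrating out the other variables, we bound $\E|Z^h_t-Z^h_s|^2$ by
\[
c\,\theta_h^2\Big(\int_0^1\frac{\min(1,\delta/\tau)^2}{\tau^{1/2}}\,d\tau+\int_s^t\frac{dt_n}{t_n^{1/2}}+\int_0^1\frac{\min(\tau,\delta)}{\tau^{3/2}}\,d\tau\Big)\le c\,\theta_h^2\,\delta^{1/2}.
\]
Thus $\E|Z^h_t-Z^h_s|^8\le c\,\theta_h^8|t-s|^2$. Since $Z^h_0=0$, Kolmogorov's criterion yields a continuous version with $\E\sup_t|Z^h_t|\le c\,\theta_h=o(\rho_h)$. With Step 1, this proves (ii).
\end{proof}

\end{document}
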